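\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,fullpage}

\def\e{\varepsilon}
\def\soft{\mathrm{soft}}
\def\stiff{\mathrm{stiff}}
\def\hom{\mathrm{hom}}
\def\X{\mathbb X}
\def\R{\mathbb R}
\def\Z{\mathbb Z}
\def\C{\mathbb C}
\def\fs{\mathfrak s}
\def\fb{\mathfrak b}
\def\fc{\mathfrak c}
\def\ft{\mathfrak t}
\def\B{\mathfrak B}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\spec}{spec}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title{Critical-contrast homogenisation in arbitrary periodic geometry: sharp rates for resolvents and spectra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
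Explicit norm-resolvent asymptotics with the optimal error $O(\e^2)$ are obtained for all periodic critical-contrast graphs and for scalar composites with a Lipschitz interface, and are continued to a convergent series. The spectra are shown to converge at the rate $\e^{2/3}$, which is also optimal.
\end{abstract}

\maketitle

\section{Introduction}

A periodic composite has critical contrast when the ratio of the coefficients of its two constituents is of the order of the period squared. In the scalar case one asks for the behaviour, as $\e\to0$, of solutions to
\begin{equation}\label{eq:model}
-{\rm div}\bigl(a^\e(x/\e)\nabla u\bigr)-zu=f,\qquad
a^\e=\begin{cases}a&\text{on the stiff component},\\ \e^2a&\text{on the soft component},\end{cases}
\end{equation}
either in $\R^d$ or on a periodic metric graph. The soft component resonates at frequencies of order one, and its elimination leaves a macroscopic equation that is non-linear in $z$. This time dispersion is absent from the uniformly elliptic theory \cite{BS}. For isolated soft inclusions, the effective equation and the limit spectrum were found by Zhikov \cite{Zh1,Zh2} and by Hempel and Lienau \cite{HL}.

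Operator-norm estimates for \eqref{eq:model} begin with \cite{ChCo}, where the error is $O(\e)$, and with the one-dimensional analysis of \cite{ChKi}. Our starting point is the paper of Cherednichenko, Ershova, Kiselev and Naboko \cite{CEKN}, see also \cite{CEK1}. It constructs homogenised operators with error $O(\e^2)$ for three graphs periodic along one axis. It also states that other such graphs reduce to these three, and that nothing new occurs when both components are connected. The same boundary-triple method was applied to two PDE models with a smooth interface in \cite{CEK2}, to annular inclusions in \cite{Lim}, and to elasticity in \cite{CKVZ}. Cooper, Kamotski and Smyshlyaev \cite{CKS} developed a variational scheme that needs less regularity. For isolated inclusions it gives an $O(\e)$ approximation by the $\e$-independent two-scale operator, with accompanying spectral estimates. Recently, $O(\e)$ estimates were obtained for highly anisotropic fibres \cite{CoKa} and for certain lattice graphs \cite{ChSh}. For stiff components that are not connected, Cooper \cite{Cooper} showed that all quasimomenta contribute to the limit.

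These results leave two questions open: (i) whether an explicit $O(\e^2)$ approximation exists in every geometry, when stiff inclusions, fibres, layers and networks may all be present at once; (ii) how fast the spectrum converges in that generality, and in particular whether it shares the rate $\e^2$. We answer both, for every $\Z^d$-periodic graph and every composite in $\R^d$ with a Lipschitz interface. The coefficients need only be measurable.
\begin{enumerate}
\item The resolvent is within $O(\e^2)$ of that of a homogenised operator built from one classical cell problem per stiff piece. For no medium can this order be improved by a model with finitely many stiff degrees of freedom per cell (Theorem \ref{thm:main}).
\item This approximation is the first term of a series that converges uniformly in the quasimomentum, with explicit dependence on $z$ (Theorem \ref{thm:main}).
\item The associated time-dispersive medium is identified with error $O(\e^2)$ (Section \ref{sec:disp}).
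\item There is an explicit $\e$-independent limit operator, and both resolvents and spectra converge at the rate $\e^{2/3}$ (Theorems \ref{thm:limit}, \ref{thm:spec}). The spectral rate improves to $\e^2$ under a geometric condition that holds for the examples of \cite{CEKN} and for isolated inclusions (Theorem \ref{thm:fast}).
\item The exponent $2/3$ is optimal. For a ladder graph and for a laminate in the plane, a gap of width at least $c\e^{2/3}$ opens inside the limit spectrum (Section \ref{sec:sharp}). Thus a new effect does occur when both components are connected.
\end{enumerate}
The exponent $2/3$ also appears in \cite{CEK2}, as an upper bound for isolated inclusions. In that geometry the spectrum in fact converges at the rate $\e^2$, by item (4).

We work with quadratic forms rather than boundary triples. The elimination of a coercive subspace in Lemma \ref{lem:schur} is a standard device, close to those of \cite{CKS,CoKa}. For a fixed pair of forms, the large-coupling rate and its optimality were studied in \cite{BAB}, and convergent series at a fixed quasimomentum were obtained in \cite{LV}. The main point here is to choose the subspace with bounds that are uniform in the quasimomentum. We do this by means of plane waves in harmonic coordinates, which are a familiar tool for crystal lattices \cite{KS} and in numerical homogenisation \cite{AB}. Only scalar problems are treated, and we do not determine the exact spectral rate of each individual medium.

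\section{Periodic setup}

We consider two classes of $\Z^d$-periodic media $\X$, $d\ge1$, and write $x+\ell$ for the action of $\ell\in\Z^d$.
\begin{itemize}
\item[(G)] $\X$ is a metric graph on which $\Z^d$ acts freely, with finitely many edges, of finite length, per period. The edges are divided periodically into stiff and soft ones, which form the subgraphs $\X_\stiff$ and $\X_\soft$.
\item[(P)] $\X=\R^d$, the set $\X_\stiff$ is open and periodic with Lipschitz boundary, and $\X_\soft=\R^d\setminus\overline{\X_\stiff}$.
\end{itemize}
Both components are non-empty. The coefficient $a$ is periodic, measurable, real symmetric, bounded and uniformly positive. On a graph it is a scalar, $\nabla$ is the derivative along the edges, and $H^1$ functions are continuous at the vertices. The operator $A_\e$ in $L^2(\e\X)$ is defined by the form $\int a^\e(x/\e)\nabla u\cdot\overline{\nabla u}$ on $H^1(\e\X)$. In class (G) this yields the Kirchhoff conditions. The setting of \cite{CEKN} is class (G) with $d=1$ and $a$ constant on each edge.

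Let $Q=\X/\Z^d$, and define $Q_\stiff$, $Q_\soft$ likewise. The set $Q_\stiff$ has finitely many connected components $Q_1,\dots,Q_m$, on each of which the Sobolev and Poincar\'e inequalities hold. There is a bounded extension operator $E_0:H^1(Q_\stiff)\to H^1(Q)$. On a graph one assigns the value zero to the vertices off $Q_\stiff$ and interpolates linearly along the soft edges.

Throughout, $0<\e\le1$, and $K_\sigma$ is a compact subset of $\{z:|\Im z|\ge\sigma\}$, $\sigma>0$. Positive constants $c,C$ depend only on the medium, and on $K_\sigma$ where it is present.

\section{Rescaling and Floquet transform}

For $\tau\in\mathbb T^d=\R^d/2\pi\Z^d$, let $H_\tau$ and $V_\tau$ consist of the functions on $\X$ that are locally in $L^2$ and $H^1$, respectively, and satisfy $u(x+\ell)=e^{i\tau\cdot\ell}u(x)$. Their norms $\|\cdot\|$ and $\|\cdot\|_1$ are computed over one period. Set
\[
\fs(u,v)=\int_{Q_\stiff}a\nabla u\cdot\overline{\nabla v},\qquad
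\fb(u,v)=\int_{Q_\soft}a\nabla u\cdot\overline{\nabla v},\qquad
\fc_z=\fb-z\langle\cdot,\cdot\rangle,\qquad \ft_z=\e^{-2}\fs+\fc_z,
\]
and write $\fs[u]=\fs(u,u)$, and similarly for the other forms. The unitary dilation by $\e$, followed by the Floquet transform $f\mapsto\widehat f(\tau)=(2\pi)^{-d/2}\sum_\ell f(\cdot+\ell)e^{-i\tau\cdot\ell}$, gives
\[
A_\e\cong\oplus\int_{\mathbb T^d}A_\e^{(\tau)}d\tau,
\]
where $A_\e^{(\tau)}$ is the operator in $H_\tau$ of the form $\ft_0$ on $V_\tau$ (see \cite{BK,BS}). Its eigenvalues $\lambda_1(\e,\tau)\le\lambda_2(\e,\tau)\le\dots$ are continuous in $\tau$. The spectrum of $A_\e$ is the union of their ranges $[\lambda_n^-(\e),\lambda_n^+(\e)]$.

Fix a Lipschitz map $\phi:\X\to\R^d$ with $\phi(x+\ell)=\phi(x)+\ell$. On a graph, such a map is obtained by choosing its values at the vertices of one period and interpolating. Let $U_\eta$ be multiplication by $e^{i\eta\cdot\phi}$. It maps $H_\tau$ unitarily onto $H_{\tau+\eta}$, and $V_\tau$ onto $V_{\tau+\eta}$ with norm at most $1+C|\eta|$. Hence $E_\tau=U_\tau E_0U_{-\tau}$, $\tau\in[-\pi,\pi)^d$, are uniformly bounded extension operators for quasiperiodic functions.

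\section{Preliminaries: harmonic coordinates on the stiff component}

For each $j$, choose a connected component $\X_j$ of $\X_\stiff$ lying over $Q_j$, and set
\[
\Lambda_j=\{\ell\in\Z^d:\X_j+\ell=\X_j\},\qquad L_j={\rm span}_\R\Lambda_j,\qquad
Z_j=\{\tau\in\R^d:\tau\cdot\Lambda_j\subset2\pi\Z\}.
\]
The dimension of $L_j$ is $0$ for an inclusion, $1$ for a fibre, $2$ for a layer, and so on. We write $J_0=\{j:\Lambda_j=\{0\}\}$ for the indices of the bounded components. The set $Z_j$ is the sum of $L_j^\perp$ and a lattice in $L_j$. Let $\eta_j(\tau)$ be a shortest vector with $\tau-\eta_j(\tau)\in Z_j$, chosen measurably and periodically. It lies in $L_j$ and is bounded. If $N$ is any finite generating set of $\Lambda_j$, then
\begin{equation}\label{eq:dist}
|\eta_j(\tau)|=\dist(\tau,Z_j)\asymp\max_{\ell\in N}|e^{i\tau\cdot\ell}-1|.
\end{equation}
Indeed, this is clear for a basis, and the elements of one generating set are integer combinations of those of another. The same holds for any subgroup of $\Z^d$.

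Let $\Pi_j$ be the orthogonal projection onto $L_j$. The \emph{harmonic coordinates} on $\X_j$ are given by the map $h_j=\Pi_j\phi+\chi_j$, where $\chi_j\in H^1(Q_j;L_j)$ has mean zero and solves the cell problem
\begin{equation}\label{eq:cell}
\int_{Q_j}a\nabla v\cdot\nabla(\xi\cdot h_j)=0,\qquad v\in H^1(Q_j),\quad\xi\in\R^d.
\end{equation}
The homogenised form of the $j$th component is
\[
q_j(\xi)=\frac1{|Q_j|}\int_{Q_j}a\nabla(\xi\cdot h_j)\cdot\nabla(\xi\cdot h_j).
\]
If $q_j(\xi)=0$, then $\xi\cdot h_j$ is constant on $\X_j$, so $\xi\perp\Lambda_j$. Thus $q_j(\xi)=q_j(\Pi_j\xi)\asymp|\Pi_j\xi|^2$.

Denote by $H^1_\tau(Q_j)$ the space of restrictions of $V_\tau$ to the translates of $\X_j$. Its elements are determined by their values on $\X_j$, and we extend them by zero to the rest of $\X_\stiff$. Define $\psi_j^\tau\in H^1_\tau(Q_j)$ by
\begin{equation}\label{eq:psi}
\psi_j^\tau=|Q_j|^{-1/2}\exp\bigl(i\eta_j(\tau)\cdot h_j\bigr)\quad\text{on }\X_j.
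\end{equation}
Since $h_j$ is real, we have the exact identities $\|\psi_j^\tau\|=1$ and $\fs[\psi_j^\tau]=q_j(\eta_j(\tau))$.

\begin{lemma}\label{lem:key}
The function $\chi_j$ is bounded, and the following hold for all $\tau$.
\begin{itemize}
\item[(a)] $|\eta_j(\tau)|^2\|u\|^2\le C\fs[u]$ for $u\in H^1_\tau(Q_j)$.
\item[(b)] There is a closed subspace $W_j^\tau$ such that $H^1_\tau(Q_j)=\C\psi_j^\tau\dotplus W_j^\tau$ and
\[
\fs(r,\psi_j^\tau)=0,\qquad\|r\|^2_{H^1(Q_j)}\le C\fs[r],\qquad r\in W_j^\tau.
\]
\end{itemize}
\end{lemma}

The proof is given in Appendix A.

\section{Five examples}

The first three examples are those of \cite{CEKN}. In all five, $m=1$.

\subsection*{(0) A chain} Stiff and soft edges alternate along a line. Here $\Lambda_1=\{0\}$, $q_1=0$, and $\psi_1^\tau$ is constant on each stiff edge.

\subsection*{(1) A stiff line with soft decorations} The line consists of edges of lengths $l_1,l_3$ with $a=a_1^2,a_3^2$, and a soft edge is attached in parallel to each edge of length $l_3$. Here $\Lambda_1=\Z$ and
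\[
q_1(\xi)=(l_1+l_3)^{-1}\bigl(l_1a_1^{-2}+l_3a_3^{-2}\bigr)^{-1}\xi^2,
\]
which is the spectral germ found in \cite[Section 8]{CEKN}.

\subsection*{(2) A soft line with stiff decorations} This is the graph of Example (1) with the two components interchanged, so that $\Lambda_1=\{0\}$.

\subsection*{(3) A ladder} A stiff line and a soft line, both made of edges of unit length, are joined at corresponding vertices by soft rungs of length $1/4$, and $a\equiv1$. Both components are connected.

\subsection*{(4) A laminate in the plane} In the cell $(0,1)^2$, the layer $y_2>1/2$ is stiff, with $a=I$. The layer $y_2<1/2$ is soft, with $a=\diag\bigl(1,p_1(y_1)p_2(y_2)\bigr)$, where
\[
p_1=\begin{cases}4\pi^2,&y_1<1/3,\\ 43\pi^2/4,&y_1>1/3,\end{cases}\qquad
p_2=\begin{cases}(3\pi)^{-2},&y_2<1/6,\\ 4(3\pi)^{-2},&y_2>1/6.\end{cases}
\]
Here $\Lambda_1=\Z\times\{0\}$, $h_1(y)=(y_1,0)$ and $q_1(\xi)=\xi_1^2$.

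\section{Asymptotic behaviour of the resolvent}

\subsection{The homogenised operator}

\begin{definition}
Let $V_\tau^\hom$ consist of those $u\in V_\tau$ whose restriction to the stiff component equals $\sum_j\beta_j\psi_j^\tau$ for some $\beta=\beta(u)\in\C^m$. Let
\[
\Psi f=\bigl(f|_{\X_\soft},\,\Psi_\stiff f\bigr),\qquad\Psi_\stiff f=\bigl(\langle f,\psi_j^\tau\rangle\bigr)_{j=1}^m,
\]
so that $\Psi$ is a partial isometry of $H_\tau$ onto $L^2(Q_\soft)\oplus\C^m$. The operator $\mathcal A_\hom^{(\tau)}$ in the latter space is defined by the form
\begin{equation}\label{eq:homform}
\fb[u]+\e^{-2}\sum_{j=1}^mq_j\bigl(\eta_j(\tau)\bigr)|\beta_j|^2,\qquad(u|_{\X_\soft},\beta)\in\Psi V_\tau^\hom.
\end{equation}
We write $R_\hom(z)=\Psi^*(\mathcal A_\hom^{(\tau)}-z)^{-1}\Psi$, and $\lambda_n^\hom(\tau)$ for the eigenvalues of $\mathcal A_\hom^{(\tau)}$.
\end{definition}

On a graph, $\mathcal A_\hom^{(\tau)}$ acts on the soft edges as $u\mapsto-(au')'$. One has $u(\mathsf v)=\beta_j\psi_j^\tau(\mathsf v)$ at the vertices of $Q_j$, and the Kirchhoff conditions at the vertices off $Q_\stiff$. The $j$th component of the image in $\C^m$ is
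\[
\e^{-2}q_j\bigl(\eta_j(\tau)\bigr)\beta_j-\sum_{\mathsf v\in Q_j}\overline{\psi_j^\tau(\mathsf v)}\sum_{e\sim\mathsf v,\ e\text{ soft}}\partial u_e(\mathsf v),
\]
where $\partial u_e$ is the co-derivative directed into the edge $e$. In Examples (0) and (2) this is the operator of \cite[Section 8]{CEKN}, up to a gauge transformation.

\subsection{Elimination of a coercive subspace}

The form \eqref{eq:homform} is exactly the restriction of $\ft_0$ to $V_\tau^\hom$. We therefore compare $A_\e^{(\tau)}$ with such restrictions in general. Let $V_\tau=V_0\dotplus W$, with closed summands, and suppose that for some $M$
\begin{equation}\label{eq:split}
\fs(v,w)=0,\qquad\|w\|_1^2\le M\fs[w],\qquad v\in V_0,\quad w\in W.
\end{equation}
We equip $W$ with the inner product $\fs$. Let $A_0$ be the operator of the form $\ft_0|_{V_0}$ in the closure of $V_0$ in $H_\tau$. Let $R_0(z)$ be its resolvent, extended by zero to the orthogonal complement. We shall use the variational formula
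\begin{equation}\label{eq:var}
\langle R_0(-1)f,f\rangle=\sup_{0\ne u\in V_0}\frac{|\langle f,u\rangle|^2}{\ft_{-1}[u]},
\end{equation}
which holds for any closed subspace $V_0$. For $z\notin\spec A_0$ set
\[
\langle z\rangle=1+|z|,\qquad\varkappa(z)=1+\langle z\rangle/\dist(z,\spec A_0).
\]
Define $G(z):W\to H_\tau$ and $D(z):W\to W$ as follows. We put $G(z)w=w-v$, where $v\in V_0$ solves $\ft_z(v,\tilde v)=\fc_z(w,\tilde v)$ for all $\tilde v\in V_0$. Then we put $\fs(D(z)w,\tilde w)=\fc_z(G(z)w,\tilde w)$ for all $\tilde w\in W$.

\begin{lemma}\label{lem:schur}
One has $\|G(z)\|^2\le CM\varkappa(z)^2$ and $\|D(z)\|\le CM\langle z\rangle\varkappa(z)$. If $I+\e^2D(z)$ is invertible, then $z\notin\spec A_\e^{(\tau)}$ and
\begin{equation}\label{eq:schur}
(A_\e^{(\tau)}-z)^{-1}=R_0(z)+\e^2G(z)\bigl(I+\e^2D(z)\bigr)^{-1}G(\bar z)^*.
\end{equation}
Moreover, $0\le(A_\e^{(\tau)}+1)^{-1}-R_0(-1)\le CM\e^2$.
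\end{lemma}

\begin{proof}
Write $\zeta=-\langle z\rangle$. Then
\[
|\fc_z(u,\tilde u)|^2\le\fc_\zeta[u]\,\fc_\zeta[\tilde u],\qquad\fc_\zeta\le\ft_\zeta,\qquad\fc_\zeta[w]\le CM\langle z\rangle\fs[w].
\]
Since $(\mu-\zeta)/|\mu-z|\le2\varkappa$ for $\mu\in\spec A_0$, the spectral theorem gives $\ft_\zeta[v]\le4\varkappa^2\fc_\zeta[w]$. Hence $\fc_\zeta[G(z)w]\le CM\langle z\rangle\varkappa^2\fs[w]$, which implies both norm bounds.

By \eqref{eq:split}, $\ft_z(G(z)w,\tilde v)=0$ for $\tilde v\in V_0$. Therefore
\begin{equation}\label{eq:block}
\ft_z\bigl(G(z)w,G(\bar z)\tilde w\bigr)=\ft_z\bigl(G(z)w,\tilde w\bigr)=\e^{-2}\fs\bigl((I+\e^2D(z))w,\tilde w\bigr).
\end{equation}
Let $u$ be the result of applying the right-hand side of \eqref{eq:schur} to $f$. The identity $\ft_z(u,\tilde u)=\langle f,\tilde u\rangle$ holds for $\tilde u\in V_0$ by the definition of $R_0(z)$. It holds for $\tilde u=G(\bar z)\tilde w$ by \eqref{eq:block}, since $\ft_z(R_0(z)f,G(\bar z)\tilde w)=0$. These test functions span $V_\tau$, so the operator $A_\e^{(\tau)}-z$ is onto and \eqref{eq:schur} follows.

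For $z=-1$, \eqref{eq:block} gives $\fs(Dw,w)=\e^{-2}\fs[v]+\fc_{-1}[Gw]\ge0$. Thus $0\le(I+\e^2D)^{-1}\le I$, and the last claim follows from $\varkappa(-1)\le3$.
\end{proof}

\subsection{The main estimate}

By Lemma \ref{lem:key}(b), the spaces $V_0=V_\tau^\hom$ and $W=E_\tau\bigl(\bigoplus_jW_j^\tau\bigr)$ satisfy \eqref{eq:split} with $M$ independent of $\tau$. In the next theorem $G$, $D$ and $\varkappa$ refer to this choice, for which $R_0=R_\hom$. These operators involve $\e$ only through the numbers $\e^{-2}q_j(\eta_j(\tau))$ in \eqref{eq:homform}. Let $P_\stiff$ denote multiplication by the indicator of the stiff component.

\begin{theorem}\label{thm:main}
For every medium of class {\rm(G)} or {\rm(P)}, the following hold for all $\e\in(0,1]$ and $\tau\in\mathbb T^d$.
\begin{itemize}
\item[(a)] For $z\in K_\sigma$ and for $z=-1$,
\[
c\e^2\le\bigl\|(A_\e^{(\tau)}-z)^{-1}-\Psi^*(\mathcal A_\hom^{(\tau)}-z)^{-1}\Psi\bigr\|\le C\e^2.
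\]
For all $n$, one has $0\le(1+\lambda_n(\e,\tau))^{-1}-(1+\lambda_n^\hom(\tau))^{-1}\le C\e^2$.
\item[(b)] If $z\notin\spec\mathcal A_\hom^{(\tau)}$ and $\e^2\langle z\rangle\varkappa(z)\le c$, then $z\notin\spec A_\e^{(\tau)}$ and, for all $N\ge0$,
\[
\Bigl\|(A_\e^{(\tau)}-z)^{-1}-R_\hom(z)-\sum_{k=0}^{N-1}(-1)^k\e^{2k+2}G(z)D(z)^kG(\bar z)^*\Bigr\|
\le C\e^2\varkappa(z)^2\bigl(C\e^2\langle z\rangle\varkappa(z)\bigr)^N.
\]
The right-hand side tends to zero as $N\to\infty$.
\item[(c)] For each $k$ there is $c_k>0$ such that $\|(A_\e^{(\tau)}+1)^{-1}-B\|\ge c_k\e^2$ for every bounded operator $B$ with ${\rm rank}\,P_\stiff BP_\stiff\le k$.
\end{itemize}
\end{theorem}

\begin{proof}
Part (b) follows by expanding \eqref{eq:schur} in a Neumann series. Its case $N=0$ gives the upper bound in (a) for $z\in K_\sigma$ and small $\e$, and for other $\e$ that bound is trivial. The upper bound at $z=-1$ is the last claim of Lemma \ref{lem:schur}. The eigenvalue estimate then follows by the min-max principle.

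For (c), fix a $(k+1)$-dimensional space of smooth functions supported in a small stiff ball or segment, extended quasiperiodically. It contains some $f\ne0$ with $P_\stiff Bf=0$. By \eqref{eq:var} with $V_0=V_\tau$,
\[
\bigl\langle\bigl((A_\e^{(\tau)}+1)^{-1}-B\bigr)f,f\bigr\rangle\ge\|f\|^4/\ft_{-1}[f]\ge c_k\e^2\|f\|^2.
\]
Taking $B=R_\hom(-1)$ and $k=m$ gives the lower bound in (a) at $z=-1$. With $R(z)=(A_\e^{(\tau)}-z)^{-1}$, the identity
\[
R(-1)-R_\hom(-1)=\bigl(I-(z+1)R(-1)\bigr)\bigl(R(z)-R_\hom(z)\bigr)\bigl(I-(z+1)R_\hom(-1)\bigr)
\]
carries it over to $z\in K_\sigma$.
\end{proof}

\begin{remark}
In a sector $|\arg z|\ge\alpha>0$, $|z|\ge1$, the quantity $\varkappa$ is bounded. There the series converges up to $|z|\sim\e^{-2}$, the scale at which the stiff component has internal resonances.
\end{remark}

\section{Schur-Frobenius complement and effective macroscopic problems}\label{sec:disp}

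Let $V_\tau^D$ consist of the elements of $V_\tau$ that vanish on the stiff component. Let $\lambda_k^D(\tau)$ and $\varphi_k$ be the eigenvalues and orthonormal eigenfunctions of $\fb$ on $V_\tau^D$. Suppose that $z$ is not one of these eigenvalues. For $\beta\in\C^m$, let $u_\beta\in V_\tau^\hom$ have the coefficients $\beta$ and satisfy $\fc_z(u_\beta,\cdot)=0$ on $V_\tau^D$. The \emph{dispersion matrix} $\B(\tau,z)$ is defined by
\[
\bigl\langle\B(\tau,z)\beta,\beta(v)\bigr\rangle=-\fc_z(u_\beta,v),\qquad v\in V_\tau^\hom.
\]
It does not depend on $\e$, and it is bounded for $z\in K_\sigma$. With $e=E_\tau\sum_j\beta_j\psi_j^\tau$, the expansion of $u_\beta-e$ in the $\varphi_k$ gives
\begin{equation}\label{eq:Bseries}
\langle\B(\tau,z)\beta,\beta\rangle=-\fc_z[e]+\sum_k\frac{\fc_z(e,\varphi_k)\,\fc_z(\varphi_k,e)}{\lambda_k^D(\tau)-z}.
\end{equation}
Furthermore, $\B(\tau,\bar z)=\B(\tau,z)^*$ and $\Im\langle\B\beta,\beta\rangle=\Im z\,\|u_\beta\|^2$, where $\|u_\beta\|\ge|\beta|$.

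The solution of $(\mathcal A_\hom^{(\tau)}-z)(u,\beta)=(0,\delta)$ has $u=u_\beta$ and $\bigl(\e^{-2}\diag q_j(\eta_j(\tau))-\B(\tau,z)\bigr)\beta=\delta$. Theorem \ref{thm:main} therefore has the following consequence.

\begin{theorem}\label{thm:disp}
For every medium, uniformly in $\tau$ and $z\in K_\sigma$,
\[
P_\stiff(A_\e^{(\tau)}-z)^{-1}P_\stiff=\Psi_\stiff^*\Bigl(\e^{-2}\diag q_j\bigl(\eta_j(\tau)\bigr)-\B(\tau,z)\Bigr)^{-1}\Psi_\stiff+O(\e^2).
\]
\end{theorem}

We spell out the two extreme cases in physical space.

\subsection{All stiff components bounded} Here $q_j=0$. The function $\B(\cdot,z)$ is the symbol of an $\e$-independent convolution operator $\mathbf B(z)$ in $\ell^2(\Z^d;\C^m)$. Put $(\Psi_\e f)_j(\ell)=|\e\X_j|^{-1/2}\int_{\e(\X_j+\ell)}f$. Theorem \ref{thm:disp} then reads
\[
P_\stiff(A_\e-z)^{-1}P_\stiff=-\Psi_\e^*\mathbf B(z)^{-1}\Psi_\e+O(\e^2).
\]
Thus the difference equations of Examples (0) and (2), for which an error bound is left open at the end of \cite[Section 10]{CEKN}, hold with error $O(\e^2)$ when they are posed on the lattice.

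\subsection{All stiff components periodic in $d$ directions} Suppose that $\Lambda_j=\Z^d$ for all $j$, so that $\eta_j(\tau)=\tau$ on $[-\pi,\pi)^d$. Define a partial isometry $\Psi_\e:L^2(\e\X)\to L^2(\R^d;\C^m)$ by letting the Fourier transform of $\Psi_\e f$ equal $\e^{d/2}\Psi_\stiff\widehat f(\e\xi)$ for $\e\xi\in[-\pi,\pi)^d$, and zero elsewhere. Here $\widehat f$ is the Floquet transform of the dilated function.

\begin{corollary}
Let $\B_k(z)=\partial_{\tau_k}\B(0,z)$, $k=1,\dots,d$, and
\[
\mathcal M_\e(z)=\diag q_j(-i\nabla)-\B(0,z)+i\e\sum_{k=1}^d\B_k(z)\partial_k.
\]
For small $\e$, uniformly in $z\in K_\sigma$,
\[
P_\stiff(A_\e-z)^{-1}P_\stiff=\Psi_\e^*\mathcal M_\e(z)^{-1}\Psi_\e+O(\e^2).
\]
The matrices $\B_k$ are antisymmetric, so they vanish when $m=1$. If some $\B_k(z)\ne0$, then omitting the first-order term produces an error of exact order $\e$.
\end{corollary}

\begin{proof}
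The function $U_{-\tau}\psi_j^\tau=|Q_j|^{-1/2}e^{i\tau\cdot\chi_j}$ is smooth in $\tau$ with values in the Banach algebra $H^1\cap L^\infty$, and $\fb(U_\tau\cdot,U_\tau\cdot)$ is a polynomial in $\tau$. Hence $\B$ has bounded second derivatives on the cube. Complex conjugation gives $\B(-\tau,\bar z)=\overline{\B(\tau,z)}$, that is, $\B(-\tau,z)=\B(\tau,z)^\top$. This proves the antisymmetry.

Let $M(\xi)=\diag q_j(\xi)-\B(\e\xi,z)$, let $M_\e(\xi)$ be the symbol of $\mathcal M_\e$, and let $M_0(\xi)=\diag q_j(\xi)-\B(0,z)$. The inverses of $M$ and $M_0$ are bounded by $\sigma^{-1}$, and hence by $C(1+|\xi|^2)^{-1}$. For small $\e$ the same bound holds for $M_\e^{-1}$. As $M-M_\e=O(\e^2|\xi|^2)$, we obtain $M^{-1}-M_\e^{-1}=O(\e^2)$, and Theorem \ref{thm:disp} applies. Finally,
\[
M_\e^{-1}-M_0^{-1}=\e M_0^{-1}\Bigl(\sum_k\xi_k\B_k\Bigr)M_0^{-1}+O(\e^2),
\]
which gives the last claim.
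\end{proof}

\section{The limit operator and convergence of spectra}

\subsection{Removing the dependence on $\e$}

For $J_0\subset J\subset\{1,\dots,m\}$ set
\[
Z_J=\bigcap_{j\in J}Z_j,\qquad L_J=\sum_{j\in J}L_j,\qquad V_\tau^J=\{u\in V_\tau^\hom:\beta_j(u)=0\text{ for }j\notin J\},
\]
with $Z_\emptyset=\R^d$. For $\theta\in Z_J$ and $\xi\in\R^d$, let $\mathcal L^J(\theta,\xi)$ be the operator of the form
\[
\fb[u]+\sum_{j\in J}q_j(\xi)|\beta_j(u)|^2,\qquad u\in V_\theta^J.
\]
Let $R^J(\theta,\xi)$ be $(\mathcal L^J(\theta,\xi)+1)^{-1}$, extended by zero to $H_\theta$.

\begin{proposition}\label{prop:strata}
Let $\theta\in Z_J$, $\eta=\e\xi$ and $\tau=\theta+\eta$. Then
\[
\bigl\|(A_\e^{(\tau)}+1)^{-1}-U_\eta R^J(\theta,\xi)U_{-\eta}\bigr\|\le C\Bigl(\e^2+|\eta|+\sum_{j\notin J}\frac{\e^2}{|\eta_j(\tau)|^2}\Bigr).
\]
\end{proposition}

\begin{proof}
We may assume that $|\eta|$ is small and that $\eta_j(\tau)\ne0$ for $j\notin J$. Apply Lemma \ref{lem:schur} with
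\[
V_0=V_\tau^J,\qquad W=E_\tau\Bigl(\bigoplus_{j\in J}W_j^\tau\oplus\bigoplus_{j\notin J}H^1_\tau(Q_j)\Bigr).
\]
By Lemma \ref{lem:key} we can take $M=C\bigl(1+\sum_{j\notin J}|\eta_j(\tau)|^{-2}\bigr)$. It remains to prove that
\begin{equation}\label{eq:lip}
\|R_0(-1)-U_\eta R^J(\theta,\xi)U_{-\eta}\|\le C|\eta|.
\end{equation}
For $j\in J$ we have $\eta_j(\theta)=0$ and $\eta_j(\tau)=\Pi_j\eta$. Hence $U_{-\eta}\psi_j^\tau=e^{i\eta\cdot(h_j-\phi)}\psi_j^\theta$ on $\X_j$, where $h_j-\phi\in H^1(Q_j)\cap L^\infty$. Put
\begin{equation}\label{eq:S}
Su=u+\sum_{j\in J}\beta_j(u)E_\theta\bigl(U_{-\eta}\psi_j^\tau-\psi_j^\theta\bigr),\qquad u\in V_\theta^J.
\end{equation}
Then $\|Su-u\|_1\le C|\eta|\,|\beta(u)|\le C|\eta|\,\|u\|$. The map $U_\eta S$ is a bijection of $V_\theta^J$ onto $V_\tau^J$ that preserves $\beta$. Since $\e^{-2}q_j(\eta_j(\tau))=q_j(\xi)$ for $j\in J$,
\[
\ft_{-1}[U_\eta Su]=\bigl(1+O(|\eta|)\bigr)\Bigl(\fb[u]+\sum_{j\in J}q_j(\xi)|\beta_j|^2+\|u\|^2\Bigr).
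\]
Also, $\langle U_\eta f,U_\eta Su\rangle=\langle f,u\rangle+O(|\eta|)\|f\|\|u\|$. By \eqref{eq:var} and its analogue for $R^J$, the quadratic forms of the two operators in \eqref{eq:lip} differ by $O(|\eta|)\|f\|^2$.
\end{proof}

Define the $\e$-independent operators
\[
\mathcal L=\bigoplus_J\ \oplus\!\int_{(Z_J/2\pi\Z^d)\times L_J}\mathcal L^J(\theta,\xi)\,d\theta\,d\xi,\qquad
\mathcal R=\bigoplus_J\ \oplus\!\int_{(Z_J/2\pi\Z^d)\times L_J}R^J(\theta,\xi)\,d\theta\,d\xi.
\]
Here $d\theta$ and $d\xi$ are the surface measures, understood as counting measures in dimension zero. Thus $\mathcal R$ is $(\mathcal L+1)^{-1}$ extended by zero. When $m=1$ and $\Lambda_1=\Z^d$, the operator $\mathcal L$ is the sum of Zhikov's two-scale operator and the Dirichlet operator on $\X_\soft$.

To each $\tau$ assign the set $J=\{j:|\eta_j(\tau)|\le\e^{2/3}\}$ and a shortest vector $\e\xi$ such that $\theta=\tau-\e\xi\in Z_J$. Then $\xi\in L_J$. Applying \eqref{eq:dist} to the group $\sum_{j\in J}\Lambda_j$, generated by the union of the generators of the $\Lambda_j$, gives $\e|\xi|\le C\e^{2/3}$. By Proposition \ref{prop:strata},
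\begin{equation}\label{eq:23}
\bigl\|(A_\e^{(\tau)}+1)^{-1}-U_{\e\xi}R^J(\theta,\xi)U_{-\e\xi}\bigr\|\le C\e^{2/3}.
\end{equation}
The map $\tau\mapsto(J,\theta,\xi)$ is injective, and $d\tau=\e^{\dim L_J}d\theta\,d\xi$. We set
\[
(\mathcal J_\e f)(J,\theta,\xi)=\e^{(\dim L_J)/2}\,U_{-\e\xi}\widehat f(\theta+\e\xi)
\]
on its image, and zero elsewhere. Then $\mathcal J_\e$ is an isometry whose range reduces $\mathcal R$, and \eqref{eq:23} proves the following theorem.

\begin{theorem}\label{thm:limit}
For every medium, $\|(A_\e+1)^{-1}-\mathcal J_\e^*\mathcal R\mathcal J_\e\|\le C\e^{2/3}$.
\end{theorem}

\subsection{The limit spectrum}

Let $\lambda_n^0(\tau)$ be the eigenvalues of $\fb$ on $\{u\in V_\tau:\fs[u]=0\}$. By Lemma \ref{lem:key}, this space is $V_\tau^J$ with $J=\{j:\tau\in Z_j\}$. The functions $\lambda_n^0$ are in general discontinuous. Set
\[
\lambda_n^-=\inf_\tau\lambda_n^0(\tau),\qquad\lambda_n^+=\sup_\tau\lambda_n^0(\tau),\qquad\Sigma=\bigcup_n[\lambda_n^-,\lambda_n^+].
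\]

\begin{theorem}\label{thm:spec}
For every medium one has $\spec\mathcal L=\Sigma$ and, for all $n$,
\begin{equation}\label{eq:edges}
0\le\frac1{1+\lambda_n^\pm(\e)}-\frac1{1+\lambda_n^\pm}\le C\e^{2/3}.
\end{equation}
In particular, on any bounded interval each of the sets $\spec A_\e$ and $\Sigma$ lies within distance $O(\e^{2/3})$ of the other.
\end{theorem}

\begin{proof}
The min-max principle gives $\lambda_n(\e,\tau)\le\lambda_n^0(\tau)$, which is the first inequality. It also shows that $\lambda_n^-\to\infty$, so $\Sigma$ is closed.

Let $\mu_n(\tau)$ be the eigenvalues of $\fb$ on $V_\tau^{J_0}$. They are continuous, by \eqref{eq:lip} with $J=J_0$, and $(1+\mu_n)^{-1}$ is Lipschitz uniformly in $n$. We have $\mu_n\ge\lambda_n^0$, with equality off the null set $\bigcup_{j\notin J_0}Z_j$. Hence $\lambda_n^+=\max\mu_n$. By min-max, the $n$th eigenvalue of $\mathcal L^J(\theta,\xi)$ lies in $[\lambda_n^0(\theta),\mu_n(\theta)]\subset[\lambda_n^-,\lambda_n^+]$. Together with \eqref{eq:23}, this gives
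\[
(1+\lambda_n(\e,\tau))^{-1}\le(1+\lambda_n^-)^{-1}+C\e^{2/3}
\]
for every $\tau$, which is \eqref{eq:edges} for the lower edges.

For the upper edges, consider the ball of radius $\e^{2/3}$ about a maximum point of $\mu_n$. For $j\notin J_0$, the set $Z_j$ is a uniformly separated family of parallel proper affine subspaces. So the part of the ball where $|\eta_j|<\gamma\e^{2/3}$ has relative measure $O(\gamma)$. For a small fixed $\gamma$, the ball therefore contains a point $\tau$ with $|\eta_j(\tau)|\ge\gamma\e^{2/3}$ for all $j\notin J_0$. Proposition \ref{prop:strata} with $J=J_0$ and $\xi=0$ gives
\[
(1+\lambda_n(\e,\tau))^{-1}\le(1+\mu_n(\tau))^{-1}+C\e^{2/3}\le(1+\lambda_n^+)^{-1}+C\e^{2/3}.
\]
This proves \eqref{eq:edges}.

We have already seen that $\spec\mathcal L\subset\Sigma$. Conversely, each point of $\Sigma$ is a limit of points of $\spec A_\e$. It therefore belongs to $\spec\mathcal L$, by Theorem \ref{thm:limit} and the fact that the range of $\mathcal J_\e$ reduces $\mathcal R$.
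\end{proof}

Let $Y$ be the closure of the union of $\X_\soft$ and all bounded stiff components.

\begin{theorem}\label{thm:fast}
Suppose that either all stiff components are bounded, or all connected components of $Y$ are bounded and the groups $\Lambda_j$, $j\notin J_0$, coincide. Then \eqref{eq:edges} holds with $\e^2$ in place of $\e^{2/3}$.
\end{theorem}

\begin{proof}
In the first case $\lambda_n^\hom=\lambda_n^0$, and Theorem \ref{thm:main}(a) applies.

In the second case the components of $Y$ are compact and uniformly separated, and they form finitely many orbits. We may therefore choose $\phi$ to be constant on each of them. Then $U_\eta$ preserves $\fb$ and maps $V_\theta^{J_0}$ onto $V_{\theta+\eta}^{J_0}$, so that $\mu_n\equiv\lambda_n^+$. Proposition \ref{prop:strata} with $J=J_0$ and $\xi=0$, at one fixed $\tau\notin\bigcup_{j\notin J_0}Z_j$, gives the claim for the upper edges.

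Now take any $\tau$. Let $\eta$ be the common value of $\eta_j(\tau)$, $j\notin J_0$, and let $\theta=\tau-\eta$. Define $S$ on $V_\theta^\hom$ by \eqref{eq:S}, with the sum taken over $j\notin J_0$ only. Then $U_\eta S$ is a bijection onto $V_\tau^\hom$. Write
\[
x^2=\e^{-2}\fs[U_\eta Su],\qquad y^2=\fc_{-1}[U_\eta Su]=\fc_{-1}[Su],
\]
so that $\ft_{-1}[U_\eta Su]=x^2+y^2$. We have $\|Su-u\|_1^2\le C|\eta|^2\sum_{j\notin J_0}|\beta_j|^2\le C\e^2x^2$. Let $\nu=(1+\lambda_n^0(\theta))^{-1}$. Every $n$-dimensional subspace of $V_\theta^\hom$ contains some $u\ne0$ with $\|u\|^2\le\nu\,\fc_{-1}[u]$. For this $u$, the Cauchy--Schwarz inequality gives
\[
\|U_\eta Su\|\le\nu^{1/2}y+C\e x\le(\nu+C\e^2)^{1/2}(x^2+y^2)^{1/2}.
\]
By min-max, $(1+\lambda_n^\hom(\tau))^{-1}\le(1+\lambda_n^-)^{-1}+C\e^2$. Theorem \ref{thm:main}(a) completes the proof.
\end{proof}

\section{Examples: gaps of width $\e^{2/3}$}\label{sec:sharp}

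Theorem \ref{thm:fast} covers Examples (0)--(2) and isolated soft inclusions in a connected matrix. Its conclusion fails in the remaining two examples.

\begin{theorem}\label{thm:ladder}
In Example {\rm(3)}, the set $\Sigma$ contains a neighbourhood of $4\pi^2$. For small $\e$, the spectrum of $A_\e$ has a gap with the endpoints
\[
4\pi^2-\Bigl(4\pi\bigl(128\pi/25\bigr)^{1/3}+o(1)\Bigr)\e^{2/3}\qquad\text{and}\qquad4\pi^2-O(\e^2).
\]
\end{theorem}

\begin{theorem}\label{thm:laminate}
In Example {\rm(4)}, the set $\Sigma$ contains an interval $[13\pi^2-c,13\pi^2]$. For small $\e$, the operator $A_\e$ has no spectrum in $(13\pi^2-c\e^{2/3},\,13\pi^2-C\e)$.
\end{theorem}

The proofs are given in Appendices B and C. Informally, in both cases two Dirichlet bands of the soft component cross conically at a point of $Z_1$. At distance $\delta$ from $Z_1$ they are separated by an amount of order $\delta$, while the finite stiffness lowers an eigenvalue by an amount of order $\e^2/\delta^2$. The two effects balance at $\delta=\e^{2/3}$.

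\begin{corollary}
The exponent $2/3$ in Theorem \ref{thm:spec} cannot be increased, either in class {\rm(G)} or in class {\rm(P)}. In Examples {\rm(3)} and {\rm(4)} there is no bounded self-adjoint operator $B$, independent of $\e$, such that $\|(A_\e+1)^{-1}-\mathcal U_\e^*B\,\mathcal U_\e\|=o(\e^{2/3})$ for some unitary operators $\mathcal U_\e$.
\end{corollary}

\begin{proof}
The midpoint of the gap belongs to $\Sigma$ and is at distance at least $c\e^{2/3}$ from $\spec A_\e$. The Hausdorff distance between the spectra of two bounded self-adjoint operators is at most the norm of their difference. Hence such a $B$ would have the spectrum $\{0\}\cup(1+\Sigma)^{-1}$, and the spectra would converge at the rate $o(\e^{2/3})$, which is a contradiction.
\end{proof}

\section*{Appendix A. The proof of Lemma \ref{lem:key}}

We drop the indices $j,\tau$ from $\chi,h,\eta,\psi,q$, and take all norms over $Q_j$.

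On a graph, $\chi\in H^1$ is bounded. In class (P), let $g$ be a component of $\pm\chi$, and let $\omega(k)=|\{g>k\}|$. Testing \eqref{eq:cell} with $(g-k)_+$ gives $\|\nabla(g-k)_+\|^2\le C\omega(k)$. For $k$ above the median of $g$, the Sobolev--Poincar\'e inequality with an exponent $p>2$ yields $\omega(l)\le C(l-k)^{-p}\omega(k)^{p/2}$ for $l>k$. By Stampacchia's lemma \cite[Chapter II, Lemma B.1]{KiSt}, a non-increasing function with this property vanishes for large $k$. Thus $\chi$ is bounded.

To prove (a), let $F\subset\X_j$ be a bounded fundamental set for $\Lambda_j$, and let $\ell$ be one of finitely many generators of $\Lambda_j$. Since $\X_j$ is connected, $F\cup(F+\ell)$ is contained in a bounded set $\Omega\subset\X_j$ on which the Poincar\'e inequality holds. One can take a finite connected subgraph, or a finite connected union of Lipschitz patches. Then
\[
|e^{i\tau\cdot\ell}-1|\,\|u\|=\|u(\cdot+\ell)-u\|_{L^2(F)}\le C\|\nabla u\|_{L^2(\Omega)}\le C\fs[u]^{1/2},
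\]
and (a) follows from \eqref{eq:dist}.

For (b), write $u=e^{i\eta\cdot\phi}v$ on $\X_j$, so that $v$ is $\Lambda_j$-periodic, and let $v_0$ be the mean of $v$. By (a), $\|\nabla v\|\le\|\nabla u\|+C|\eta|\|u\|\le C\fs[u]^{1/2}$. Since $\eta\cdot h=\eta\cdot\phi+\eta\cdot\chi$,
\[
\dist_{L^2}(u,\C\psi)\le\|v-v_0e^{i\eta\cdot\chi}\|\le\|v-v_0\|+C|\eta||v_0|\le C\fs[u]^{1/2}.
\]
Moreover, $|\langle u,\psi\rangle|\,\|\nabla\psi\|\le C|\eta|\|u\|\le C\fs[u]^{1/2}$. Hence
\begin{equation}\label{eq:poinc}
\|u-\langle u,\psi\rangle\psi\|_{H^1}^2\le C\fs[u].
\end{equation}
Next, subtracting the identity \eqref{eq:cell} for $v$, we find
\[
\fs(u,\psi)=-i|Q_j|^{-1/2}\int_{Q_j}a\Bigl((e^{-i\eta\cdot\chi}-1)\nabla v+ie^{-i\eta\cdot\chi}v\,\nabla(\eta\cdot\phi)\Bigr)\cdot\nabla(\eta\cdot h).
\]
As $\chi$ and $\nabla\phi$ are bounded, it follows that
\begin{equation}\label{eq:resid}
|\fs(u,\psi)|\le C|\eta|^2\|u\|_{H^1}.
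\end{equation}

If $\eta=0$, then $\nabla\psi=0$. We take $W_j^\tau=\{r:\langle r,\psi\rangle=0\}$ and use \eqref{eq:poinc}. If $\eta\ne0$, we take $W_j^\tau=\{r:\fs(r,\psi)=0\}$, which is a complement of $\C\psi$ because $\fs[\psi]=q(\eta)>0$. For $r\in W_j^\tau$ write $r=\gamma\psi+r'$ with $\gamma=\langle r,\psi\rangle$. Then $\gamma\,q(\eta)=-\fs(r',\psi)$. By \eqref{eq:resid} and $q(\eta)\ge c|\eta|^2$, we get $|\gamma|\le C\|r'\|_{H^1}$. Now \eqref{eq:poinc} gives $\|r\|^2_{H^1}\le C\|r'\|^2_{H^1}\le C\fs[r]$. \qed

\section*{Appendix B. The proof of Theorem \ref{thm:ladder}}

Let $z=k^2$ with $k=2\pi-\kappa$ and $0<|\kappa|\le\kappa_0$, where $\kappa_0$ and $\e$ are small. Then $z$ is not a Dirichlet eigenvalue of any edge. So an eigenfunction of $A_\e^{(\tau)}$ is determined by its values $x$ and $y$ at the stiff and the soft end of one rung. The Kirchhoff conditions at these two vertices read
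\[
\Bigl(\frac{2(\cos\tau-\cos\e k)}{\e\sin\e k}-\cot\frac k4\Bigr)x+\frac y{\sin(k/4)}=0,\qquad
\Bigl(\frac{2(\cos\tau-\cos k)}{\sin k}-\cot\frac k4\Bigr)y+\frac x{\sin(k/4)}=0.
\]
Put $s=1-\cos\tau$. It follows that $z\in\spec A_\e$ if and only if the equation $(s-s_1)(s-s_2)+\rho=0$ has a root $s\in[0,2]$, where
\begin{align*}
s_1&=1-\cos k-\tfrac12\sin k\cot(k/4)=\tfrac58\kappa^2\bigl(1+O(\kappa^2)\bigr),\\
s_2&=1-\cos\e k-\tfrac12\e\sin\e k\cot(k/4)=2\pi^2\e^2\bigl(1+O(|\kappa|+\e^2)\bigr),\\
\rho&=-\frac{\e\sin k\sin\e k}{4\sin^2(k/4)}=\frac\pi2\e^2\kappa\bigl(1+O(|\kappa|+\e^2)\bigr).
\end{align*}
These three numbers are small, and $s_1,s_2>0$. Hence, whenever the roots are real, the larger one lies in $(0,2)$. Thus $z\in\spec A_\e$ if and only if $(s_1-s_2)^2\ge4\rho$.

This inequality holds for all $\kappa<0$. Let $\kappa_*=(128\pi/25)^{1/3}\e^{2/3}$ and fix $\gamma\in(0,1)$. For $\kappa>0$,
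\[
\frac{s_1^2}{4\rho}=\Bigl(\frac\kappa{\kappa_*}\Bigr)^3\bigl(1+O(\kappa+\e^2)\bigr),\qquad
\frac{s_2^2}{4\rho}=\frac{2\pi^3\e^2}\kappa\bigl(1+O(\kappa+\e^2)\bigr).
\]
If $C\e^2\le\kappa\le(1-\gamma)\kappa_*$, then both ratios are less than one for small $\e$. Since $|s_1-s_2|\le\max(s_1,s_2)$, the point $z$ is not in the spectrum. If $(1+\gamma)\kappa_*\le\kappa\le\kappa_0$, then $s_2/s_1=O(\e^{2/3})$ and the first ratio exceeds $1+\gamma$ for small $\e$, so $z$ is in the spectrum. As $z=4\pi^2-4\pi\kappa+\kappa^2$ and $\gamma$ is arbitrary, the gap is as stated.

Every fixed $z$ with $0<|\kappa|\le\kappa_0$ belongs to $\spec A_\e$ for all small $\e$. By Theorem \ref{thm:spec}, it belongs to the closed set $\Sigma$. \qed

\section*{Appendix C. The proof of Theorem \ref{thm:laminate}}

Write $\tau=(t,\tau_2)$ with $|t|\le\pi$, and $\lambda_*=13\pi^2$. Then $\psi_1^\tau=\sqrt2e^{ity_1}$ on $\X_1=\R\times(1/2,1)$, and $q_1(\eta_1(\tau))=t^2$.

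\subsection*{The Dirichlet bands} The variables separate in the soft layer. The Dirichlet problem for $-(p_2w')'$ on $(0,1/2)$ has the following eigenfunctions, given on $(0,1/6)$ and on $(1/6,1/2)$, respectively:
\[
\sin3\pi y,\ \ \cos\tfrac{3\pi}2\bigl(y-\tfrac16\bigr)\qquad\text{and}\qquad\sin6\pi y,\ \ -\tfrac12\sin3\pi\bigl(y-\tfrac16\bigr).
\]
They have no interior zero and one interior zero, so they correspond to the two lowest eigenvalues, which are $1$ and $4$. Let $w$ be the first eigenfunction, normalised in $L^2$. Its fluxes $f_0=p_2w'(0)$ and $f_1=-p_2w'(1/2)$ satisfy $f_1=2f_0>0$.

Below $4\min p_1=16\pi^2$, the eigenvalues $\lambda_k^D(\tau)$ are therefore those of the Hill operator $-d^2/dy^2+p_1$ with quasimomentum $t$. At $\lambda_*$ the wavenumbers on $(0,1/3)$ and $(1/3,1)$ are $3\pi$ and $3\pi/2$. Each interval carries half a wave, so the monodromy matrix is the identity and $\lambda_*$ is a double periodic eigenvalue. One of its eigenfunctions equals $(3\pi)^{-1}\sin3\pi y$ on the first interval and $-2(3\pi)^{-1}\sin\frac{3\pi}2(y-\frac13)$ on the second. Its mean is $-2/(3\pi^2)\ne0$.

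Hill's discriminant is strictly monotone on each band, and its second derivative is non-zero at a double periodic eigenvalue \cite[Section 2.3]{Ea}. Hence, for some $n$ and all $|t|\le\pi$,
\begin{equation}\label{eq:cone}
c|t|\le\lambda_*-\lambda_n^D(\tau)\le C|t|,\qquad c|t|\le\lambda_{n+1}^D(\tau)-\lambda_*\le C|t|,
\end{equation}
while the other Dirichlet eigenvalues stay away from $\lambda_*$. Since $J_0$ is empty, $\lambda_n^+=\max\lambda_n^D=\lambda_*$ and $\lambda_n^-\le\min\lambda_n^D<\lambda_*$. This proves the claim about $\Sigma$.

\subsection*{The dispersion function} By Rellich's theorem \cite[Chapter VII]{Kato}, near $t=0$ the two eigenvalues in \eqref{eq:cone} form analytic branches $\mu(t)$ and $\mu(-t)$, with $\mu(t)=\lambda_*+\mu_1t+O(t^2)$ and $\mu_1>0$. The normalised Hill eigenfunctions can be taken to be $g_t$ and $\overline{g_{-t}}$, with $g_t$ analytic in $t$. The functions $g_0$ and $\overline{g_0}$ span the eigenspace, so $\int_0^1p_1g_0=\lambda_*\int_0^1g_0\ne0$. For $e=E_\tau\psi_1^\tau$ and $\varphi=g_t(y_1)w(y_2)$, Green's formula gives
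\[
|\fc_{\mu(t)}(e,\varphi)|^2=2\,|f_0e^{-i\tau_2}+f_1|^2\,\Bigl|\int_0^1p_1e^{ity}\overline{g_t}\,dy\Bigr|^2=:\varrho(t,\tau_2).
\]
For the other branch the corresponding quantity is $\varrho(-t,\tau_2)$. The function $\varrho$ is smooth, and $\varrho\ge c>0$ for small $t$ because $f_0\ne f_1$. By \eqref{eq:Bseries}, for real $(t,z)$ near $(0,\lambda_*)$,
\begin{equation}\label{eq:poles}
\B(\tau,z)=\frac{\varrho(t,\tau_2)}{\mu(t)-z}+\frac{\varrho(-t,\tau_2)}{\mu(-t)-z}+O(1).
\end{equation}

Let $z$ be real and not a Dirichlet eigenvalue. The decomposition $V_\tau^\hom=V_\tau^D\dotplus\C u_1$, with $u_1$ as in Section \ref{sec:disp}, is $\ft_z$-orthogonal, and $\ft_z[u_1]=\e^{-2}t^2-\B(\tau,z)$. So the number of $\lambda_k^\hom(\tau)$ below $z$ exceeds the number of $\lambda_k^D(\tau)$ below $z$ by one if $\e^{-2}t^2<\B(\tau,z)$, and equals it otherwise. In particular, $\lambda_k^\hom\le\lambda_k^D\le\lambda_{k+1}^\hom$.

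\subsection*{The upper band} At $z=\lambda_*$ the terms of order $1/t$ in \eqref{eq:poles} cancel. Together with \eqref{eq:cone}, this shows that $\B(\tau,\lambda_*)$ is bounded uniformly for $t\ne0$. Hence $\lambda_{n+1}^\hom(\tau)\ge\lambda_*$ for $|t|\ge C\e$. For $|t|\le C\e$ we have $\lambda_{n+1}^\hom(\tau)\ge\lambda_n^D(\tau)\ge\lambda_*-C\e$.

\subsection*{The lower band} Let $z=\lambda_*-\kappa$ with $\kappa=\gamma\e^{2/3}$. If $\lambda_n^D(\tau)\le z$, then $\lambda_n^\hom(\tau)\le z$. Otherwise $|t|\le C\kappa$ by \eqref{eq:cone}, exactly $n-1$ Dirichlet eigenvalues lie below $z$, and both denominators in \eqref{eq:poles} belong to $(0,C\kappa)$. Then
\[
\B(\tau,z)\ge c/\kappa-C>C\gamma^3/\kappa\ge\e^{-2}t^2
\]
for a small fixed $\gamma$ and all small $\e$. So $\lambda_n^\hom(\tau)<z$ in this case too.

Thus $\lambda_n^\hom(\tau)\le\lambda_*-\gamma\e^{2/3}$ and $\lambda_{n+1}^\hom(\tau)\ge\lambda_*-C\e$ for all $\tau$. By Theorem \ref{thm:main}(a), the eigenvalues $\lambda_n(\e,\tau)$ and $\lambda_{n+1}(\e,\tau)$ differ from these by $O(\e^2)$. \qed

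\end{document}
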